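\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem} \setlist{leftmargin=2.4em}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\KL}{\mathsf D_{\mathrm{KL}}}
\newcommand{\sV}{\mathsf V}
\newcommand{\sS}{\mathsf S}
\newcommand{\sL}{\mathsf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fC}{\mathfrak C}
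\newcommand{\Fr}{\mathrm F}
\newcommand{\T}{\intercal}
\newcommand{\supp}{\mathrm{spt}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title[Limit Laws for Gromov-Wasserstein Alignment: A Short Proof]
{A Short Proof of the Limit Laws for Gromov-Wasserstein Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rioux, Goldfeld, and Kato found the limit distribution of the empirical quadratic
Gromov-Wasserstein (GW) distance for (i)~discrete and (ii)~semi-discrete populations, and that of
its entropic regularization for (iii)~$4$-sub-Weibull populations. They treat the three cases
separately, and their discrete case rests on the perturbation theory of nonconvex quadratic
programs. We give one elementary proof of all three limit laws and of the stability theorems behind
them. An uncentered variational formula reduces the problem to linear optimal transport with a
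varying cost. Non-uniqueness of dual potentials is then handled by a simple observation: if one
marginal is finitely supported, two potentials differ by a function that takes finitely many
values. As a by-product, the semi-discrete limit law holds for every compactly supported
population, with no assumption of absolute continuity, connectedness, or twist.
\end{abstract}

\maketitle

\section{Introduction}

The Gromov-Wasserstein (GW) distance \cite{Mem11} measures how well two distributions on different
spaces can be matched without distorting distances. For a pair $\nu=(\nu_0,\nu_1)$ of distributions
on $\RR^{d_0}$ and $\RR^{d_1}$ with finite fourth moments, and for $\varepsilon\ge0$, set
\begin{equation}\label{eq:GW}
\sV(\nu)\coloneqq\inf_{\pi\in\Pi(\nu)}\Big\{\int\big(\|x-x'\|^2-\|y-y'\|^2\big)^2\,d\pi\otimes\pi
+\varepsilon\KL(\pi\|\nu_0\otimes\nu_1)\Big\},
\end{equation}
where $\Pi(\nu)$ is the set of couplings of $\nu_0$ and $\nu_1$, and the Kullback-Leibler term is
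absent if $\varepsilon=0$. Thus $\sV$ is the squared quadratic GW distance for $\varepsilon=0$, and
its entropic version for $\varepsilon>0$.

The main result of Rioux, Goldfeld, and Kato \cite{RGK24} identifies the weak limit of
$\sqrt n(\sV(\mu_n)-\sV(\mu))$, where $\mu_n$ estimates $\mu$, in the discrete, semi-discrete, and
entropic settings (Theorems 3, 7, and 9 there). Each limit law comes from a stability theorem
(Theorems 2, 6, and 8), which says that $\sV$ is Lipschitz and computes its directional derivative.
The derivative is the hard part, for two reasons. The variational form of $\sV$ from \cite{ZGMS24}
requires centered marginals, so perturbing the marginals moves their supports. Also, in the discrete
case, neither the optimal plans nor the dual potentials need be unique.

\subsection{Contributions}
We prove these six theorems by one argument, which has three steps.

First, we do not center the perturbed marginals. Their means then enter the variational form as an
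additive term in the cost, and the supports stay fixed (Lemma~\ref{lem:variational}).

Second, we show that the first-order expansion of the linear optimal transport (OT) problem in its
marginals remains valid when the cost varies at the same time (Proposition~\ref{prop:linear}).
Without regularization, the point is that no potential is lost under a small change of the cost.
This has a proof of a few lines as soon as one marginal is finitely supported
(Lemma~\ref{lem:key}), so the discrete and semi-discrete cases become a single case.

Third, this expansion returns the marginals to their unperturbed values. What remains is to
differentiate a minimum over a fixed compact set, which takes two inequalities.

The proof does without the sensitivity theory of quadratic programs, the auxiliary linear programs,
the Clarke subdifferential, the epi-convergence arguments, and the stability of optimal plans that
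are used in \cite{RGK24}. The only facts quoted about transport are the basic existence and duality
theorems, and the limit laws use textbook empirical process theory in addition. The discrete and
semi-discrete stability theorems are proved in full in
Appendices~\ref{app:variational}--\ref{app:OT}. The semi-discrete result is stronger than the
original, since it needs no regularity assumption. We do not revisit the applications of the limit
laws in \cite{RGK24} to simulation and graph testing.

\subsection{Literature Review}
In the discrete case, \cite{RGK24} linearizes the quadratic program in the manner of \cite{BS00},
proves strong duality for the linearization, and invokes Klatte's theorem \cite{Kla85} on the
Lipschitz behavior of solution sets. Rioux, Marks, Passeggeri, and Goldfeld
\cite[Theorem~3]{RMPG26} recently extended the discrete limit law to arbitrary kernels on finite
spaces, a generality we do not pursue. They describe their proof as following the same lines, again
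through \cite{BS00,Kla85}. The variational form is due to Zhang, Goldfeld, Mroueh, and
Sriperumbudur \cite{ZGMS24}, and Lemma~\ref{lem:variational} is their computation with two more
terms retained. See \cite{KW25} for its use in obtaining rates of convergence.

The closest precedent for our second step is the work of Hundrieser, Mordant, Weitkamp, and Munk
\cite{HMWM23} on infima of OT values over a family of costs. They isolate a continuity condition on
the sets of dual optimizers, which holds in particular when potentials are unique.
Lemma~\ref{lem:key} gives such continuity without uniqueness. When both supports are finite, this
continuity is an instance of a classical property of linear programs \cite{Boh75,MS87}, which we do
not use. Comparing two potentials along the support of a plan is standard in the study of their
uniqueness \cite{SHM22}. For a fixed cost, the derivative of discrete OT and the resulting limit
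law appear in \cite{SM18}.

The remaining ideas are known ones. Our third step is Danskin's argument \cite{Dan67}. The estimates
on entropic potentials, and the device of changing one marginal at a time, follow
\cite{MNW19,ZGMS24,GKRS24}. The passage from stability to limit laws is the directional delta method
\cite{Sha91} in the form of \cite[Proposition~1]{GKRS24}. We include proofs of all of these.

\section{Background and Preliminary Results}

\subsection{Notation}
For a distribution $\eta$ on $\RR^d$, we write $\eta(f)=\int f\,d\eta$, $m(\eta)$ for its mean,
$\bar\eta$ for its centered version, and $M_p(\eta)=\eta(\|\cdot\|^p)$. For $\sigma>0$,
$\cP_{4,\sigma}(\RR^d)$ is the set of $\eta$ with $\eta(e^{\|\cdot\|^4/(2\sigma^2)})\le2$. The
letters $\mu,\nu,\rho$ denote pairs of distributions. For a direct sum
$\varphi=\varphi_0\oplus\varphi_1:(x,y)\mapsto\varphi_0(x)+\varphi_1(y)$, we set
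$\nu(\varphi)=\nu_0(\varphi_0)+\nu_1(\varphi_1)$, and likewise for differences of pairs. The
Frobenius norm is $\|\cdot\|_\Fr$. Constants $C$ may change from line to line.

All costs belong to the finite-dimensional space $\cQ$ of polynomials $c(x,y)$ of degree at most two
in $x$ and at most two in $y$. This space is invariant under translations. If $\nu$ has finite
fourth moments, then $\Pi(\nu)$ is weakly compact, $\pi\mapsto\pi(c)$ is continuous on it for
$c\in\cQ$ by uniform integrability, and $\KL(\cdot\|\nu_0\otimes\nu_1)$ is lower semicontinuous. In
particular, the minimum
\[
\OT_c(\nu)\coloneqq\min_{\pi\in\Pi(\nu)}\big\{\pi(c)+\varepsilon\KL(\pi\|\nu_0\otimes\nu_1)\big\}
\]
is attained. The parameter $\varepsilon\ge0$ is fixed and omitted from the notation.

\subsection{Optimal Transport}
Let $\varepsilon=0$, and let $\nu_i$ be supported in a compact set $\cX_i$. A \emph{potential} for
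$\OT_c(\nu)$ is a continuous direct sum $\varphi$ with $\varphi\le c$ on $\cX_0\times\cX_1$ and
$\nu(\varphi)=\OT_c(\nu)$. By Kantorovich duality \cite[Theorem~5.10]{Vil09}, there is a potential
that is \emph{conjugate}, meaning that
\begin{equation}\label{eq:conjugate}
\varphi_0(x)=\min_{y\in\cX_1}\{c(x,y)-\varphi_1(y)\},\qquad
\varphi_1(y)=\min_{x\in\cX_0}\{c(x,y)-\varphi_0(x)\}.
\end{equation}
Any other pair $\rho$ on $\cX_0,\cX_1$ has $\OT_c(\rho)\ge\rho(\varphi)$, because $\varphi\le c$.
Hence
\begin{equation}\label{eq:subgradient}
\OT_c(\nu)-\OT_c(\rho)\le(\nu-\rho)(\varphi)\qquad
\text{for every potential $\varphi$ for $\OT_c(\nu)$.}
\end{equation}

\subsection{Entropic Optimal Transport}
Let $\varepsilon>0$ and $\nu_i\in\cP_{4,\sigma}(\RR^{d_i})$. The optimal plan for $\OT_c(\nu)$ is
unique. A coupling is optimal if and only if its density with respect to $\nu_0\otimes\nu_1$ is
$e^{(\varphi-c)/\varepsilon}$ for a direct sum $\varphi$ with $\varphi_i\in L^1(\nu_i)$, and then
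$\OT_c(\nu)=\nu(\varphi)$; see \cite{Csi75} and \cite[Section~4]{Nut21}. The marginal constraints
are the Schr\"odinger equations
\begin{equation}\label{eq:schrodinger}
e^{-\varphi_0(x)/\varepsilon}=\int e^{(\varphi_1-c(x,\cdot))/\varepsilon}d\nu_1,\qquad
e^{-\varphi_1(y)/\varepsilon}=\int e^{(\varphi_0-c(\cdot,y))/\varepsilon}d\nu_0 .
\end{equation}
We modify $\varphi_0,\varphi_1$ on null sets so that these hold at every point. This determines
$\varphi$ on all of $\RR^{d_0}\times\RR^{d_1}$, and we call it the \emph{potential} for $\OT_c(\nu)$.

\subsection{Gromov-Wasserstein Distances}
For $\bA\in\RR^{d_0\times d_1}$, define
\begin{align*}
c_\bA(x,y)&=-4\|x\|^2\|y\|^2-32x^\T\bA y,\\
b_\nu(x,y)&=8\|y\|^2x^\T m(\nu_0)+8\|x\|^2y^\T m(\nu_1),\\
\sS(\nu)&=\int\|x-x'\|^4d\nu_0\otimes\nu_0+\int\|y-y'\|^4d\nu_1\otimes\nu_1-4M_2(\nu_0)M_2(\nu_1).
\end{align*}

\begin{lemma}[Uncentered variational form]\label{lem:variational}
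If $\nu$ has finite fourth moments, then
\begin{equation}\label{eq:variational}
\sV(\nu)=\sS(\nu)+\min_{\bA}\big\{32\|\bA\|_\Fr^2+\OT_{c_\bA+b_\nu}(\nu)\big\}.
\end{equation}
If $\bA$ attains the minimum and $\pi$ is optimal for $\OT_{c_\bA+b_\nu}(\nu)$, then
$\bA=\frac12\pi(xy^\T)$. In particular, $\|\bA\|_\Fr\le\frac12\sqrt{M_2(\nu_0)M_2(\nu_1)}$.
\end{lemma}

The proof, in Appendix~\ref{app:variational}, expands a product and completes a square. For centered
marginals, $b_\nu=0$ and \eqref{eq:variational} is the formula of \cite{ZGMS24}.

\section{Stability and Limit Laws}

Fix a population pair $\mu$. Each of the following settings specifies a convex set $\fP\ni\mu$ of
pairs and two function classes $\cF_0,\cF_1$. They are those of \cite{RGK24}, except that (S) puts
no condition on $\mu_0$ beyond compact support.

\begin{enumerate}
\item[(D)] \emph{Discrete.} Here $\varepsilon=0$ and both sets $\cX_i=\supp(\mu_i)$ are finite. The
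set $\fP$ consists of all $\nu$ with $\supp(\nu_i)\subset\cX_i$, and $\cF_i$ of all functions on
$\cX_i$ bounded by $1$.

\item[(S)] \emph{Semi-discrete.} Here $\varepsilon=0$, $\cX_1=\supp(\mu_1)$ is finite, and
$\cX_0=\supp(\mu_0)$ lies in an open ball $B$ of radius $r_0$ about the origin. Take $\fP$ and
$\cF_1$ as in (D). Let $\cF_0$ be the sum of the unit ball of
$\mathcal C^{\lfloor d_0/2\rfloor+1}(B)$ and $\cG\cup\{0\}$, where $\cG$ consists of the functions
\[
x\mapsto\min_{y\in\cX_1}\{c_\bA(x-\xi,y-\zeta)-z(y)\}
\]
with $\xi\in B$, $\|\zeta\|\le r_1\coloneqq\max_{\cX_1}\|\cdot\|$, $\|\bA\|_\Fr\le r_0r_1/2$, and
$\|z\|_\infty\le K$. The constant $K$ is at least twice the supremum of $|c_\bA(x-\xi,y-\zeta)|$
over these $\xi,\zeta,\bA$ and $(x,y)\in\cX_0\times\cX_1$.

\item[(E)] \emph{Entropic.} Here $\varepsilon>0$ and
$\fP=\cP_{4,\sigma}(\RR^{d_0})\times\cP_{4,\sigma}(\RR^{d_1})$. With
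$k=\lfloor\max(d_0,d_1)/2\rfloor+1$, the class $\cF_i$ consists of all
$f\in\mathcal C^k(\RR^{d_i})$ with $|f|\le1+\|\cdot\|^4$ and $|D^\alpha f|\le1+\|\cdot\|^{3k}$ for
$0<|\alpha|\le k$.
\end{enumerate}

Let $\cF^\oplus=\{f_0\oplus f_1:f_i\in\cF_i\}$ and
$\|\nu-\rho\|_\cF=\sup_{f\in\cF^\oplus}|(\nu-\rho)(f)|$. In each setting, $\cF_i$ contains $0$ and a
positive multiple of every monomial of degree at most four. The moments of order at most four are
therefore bounded on $\fP$ and Lipschitz for $\|\cdot\|_\cF$.

\subsection{Stability analysis}
Let $\cA=\argmin_\bA\{32\|\bA\|_\Fr^2+\OT_{c_\bA}(\bar\mu)\}$. Let $\bar\Pi^\star_\bA$ and
$\bar\cD_\bA$ be the sets of optimal plans and of potentials for $\OT_{c_\bA}(\bar\mu)$, the latter
defined on $\supp(\bar\mu_0)\times\supp(\bar\mu_1)$ if $\varepsilon=0$. Write
$\bar\varphi(x,y)=\varphi(x-m(\mu_0),y-m(\mu_1))$. Finally, let $f=f_0\oplus f_1$ and
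$g_\pi=g_{0,\pi}\oplus g_{1,\pi}$, where
\[
f_0(x)=2\int\|x-x'\|^4d\mu_0(x')-4M_2(\bar\mu_1)\|x-m(\mu_0)\|^2,\qquad
g_{0,\pi}(x)=8x^\T\!\int\|y'\|^2x'\,d\pi(x',y'),
\]
and $f_1,g_{1,\pi}$ are obtained by exchanging the roles of the two spaces.

\begin{theorem}[Stability for GW]\label{thm:stability}
In each of the settings \textup{(D)}, \textup{(S)}, and \textup{(E)}, there is a constant $C$ such
that $|\sV(\nu)-\sV(\rho)|\le C\|\nu-\rho\|_\cF$ for all $\nu,\rho\in\fP$. Moreover, for $\nu\in\fP$
and $h=\nu-\mu$,
\begin{equation}\label{eq:derivative}
\lim_{t\downarrow0}\frac{\sV(\mu+th)-\sV(\mu)}t
=\sL(h)\coloneqq\inf_{\bA\in\cA}\ \inf_{\pi\in\bar\Pi^\star_\bA}\ \sup_{\varphi\in\bar\cD_\bA}
h(f+g_\pi+\bar\varphi).
\end{equation}
\end{theorem}

We deduce Theorem~\ref{thm:stability} in Appendix~\ref{app:stability} from the following statement
about the linear problem. Let $\cD_c$ be the set of potentials for $\OT_c(\mu)$. Let $\cQ_0$ be the
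bounded subset of $\cQ$ formed by the costs $c_\bA(x-m(\eta_0),y-m(\eta_1))$ with $\eta\in\fP$ and
$\|\bA\|_\Fr\le\frac12\sqrt{M_2(\bar\eta_0)M_2(\bar\eta_1)}$.

\begin{proposition}[Stability for OT with a varying cost]\label{prop:linear}
The following hold in each setting.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, for all $c\in\cQ_0$, $\varphi\in\cD_c$, and
$\nu,\rho\in\fP$, both $|\OT_c(\nu)-\OT_c(\rho)|$ and $|(\nu-\rho)(\varphi)|$ are at most
$C\|\nu-\rho\|_\cF$.
\item[(b)] If $\nu\in\fP$, $h=\nu-\mu$, $t_n\downarrow0$, and $c_n\to c$ in $\cQ$, then
\[
\frac{\OT_{c_n}(\mu+t_nh)-\OT_{c_n}(\mu)}{t_n}\to\sup_{\varphi\in\cD_c}h(\varphi)<\infty .
\]
\end{enumerate}
\end{proposition}

No relation between $t_n$ and the rate of $c_n\to c$ is assumed. The proof is in
Appendix~\ref{app:OT} for (D) and (S), and in Appendix~\ref{app:EOT} for (E).

\begin{remark}[Comparison with the original statement]
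In \cite{RGK24}, $\cA$ is defined by minimizing over a ball, and the plans in $\bar\Pi^\star_\bA$
are required to satisfy $\bA=\frac12\pi(xy^\T)$. By Lemma~\ref{lem:variational}, neither restriction
changes these sets. So Theorem~\ref{thm:stability} in setting (D) is Theorem~2 of that paper.
\end{remark}

\subsection{Distributional limits}

\begin{assumption}\label{assn:weak}
The random pairs $\mu_n$ lie in $\fP$ with probability tending to one, and
$\sqrt n(\mu_n-\mu)\stackrel d\to\chi$ in $\ell^\infty(\cF^\oplus)$ for a tight $\chi$.
\end{assumption}

Let $\hat\mu_n$ be the pair of empirical measures of two independent i.i.d.\ samples of size $n$
from $\mu_0$ and $\mu_1$.

\begin{theorem}[Limit distributions for GW]\label{thm:limit}
In each of the three settings, Assumption~\ref{assn:weak} implies
\[
\sqrt n\big(\sV(\mu_n)-\sV(\mu)\big)\stackrel d\to
\inf_{\bA\in\cA}\ \inf_{\pi\in\bar\Pi^\star_\bA}\ \sup_{\varphi\in\bar\cD_\bA}
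\chi(f+g_\pi+\bar\varphi).
\]
The assumption holds for $\mu_n=\hat\mu_n$, after doubling $\sigma^2$ in setting \textup{(E)}. In
that case $\chi(u_0\oplus u_1)=G_{\mu_0}(u_0)+G_{\mu_1}(u_1)$, where the $G_{\mu_i}$ are independent
tight $\mu_i$-Brownian bridges in $\ell^\infty(\cF_i)$.
\end{theorem}

As in \cite{RGK24}, $\chi$ is evaluated outside $\cF^\oplus$ through its natural extension, which is
made precise in the proof (Appendix~\ref{app:limit}). In setting (D), this is Theorem~3 of that
paper.

\section{Semi-Discrete and Entropic Gromov-Wasserstein Distances}

The other two cases are stated in \cite{RGK24} with an infimum over $\cA$ alone. This is what
Theorems~\ref{thm:stability} and~\ref{thm:limit} give when plans and potentials are unique. The
proofs of the next two results are in Appendix~\ref{app:corollaries}.

\begin{corollary}[Semi-discrete GW]\label{cor:semidiscrete}
In setting \textup{(S)}, let $\bA\in\cA$. If $\supp(\mu_0)$ is connected, then $\bar\cD_\bA$ is a
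singleton. If $\mu_0$ is absolutely continuous and $\bA y\ne\bA y'$ for all distinct
$y,y'\in\supp(\bar\mu_1)$ of equal norm, then $\bar\Pi^\star_\bA$ is a singleton.
\end{corollary}

Theorems 6 and 7 of \cite{RGK24} assume the last two conditions for every $\bA\in\cA$, and also that
$\supp(\mu_0)$ has connected interior and negligible boundary. The interior then has full measure,
so the support is its closure and is connected. Both theorems follow.

In setting (E), $\bar\Pi^\star_\bA$ and $\bar\cD_\bA$ are always singletons. This gives Theorem~8 of
\cite{RGK24} and the limit law in Theorem~9. The next corollary contains the rest of Theorem~9. We
write $\hat\mu_n^B$ for the pair of bootstrap empirical measures and $\mathbb P^B$ for probability
given the data.

\begin{corollary}[Normality and bootstrap for entropic GW]\label{cor:entropic}
In setting \textup{(E)}, $\cA$ is a singleton if
$\varepsilon>16\sqrt{M_4(\bar\mu_0)M_4(\bar\mu_1)}$. Whenever $\cA$ is a singleton, let
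$u=f+g_\pi+\bar\varphi$ be the only function appearing in \eqref{eq:derivative}, and let
$v^2=\Var_{\mu_0}(u_0)+\Var_{\mu_1}(u_1)$. Then
$\sqrt n(\sV(\hat\mu_n)-\sV(\mu))\stackrel d\to N(0,v^2)$ and, if $v^2>0$,
\[
\sup_{t\in\RR}\Big|\mathbb P^B\Big(\sqrt n\big(\sV(\hat\mu_n^B)-\sV(\hat\mu_n)\big)\le t\Big)
-\mathbb P\big(N(0,v^2)\le t\big)\Big|\stackrel{\mathbb P}\to0 .
\]
\end{corollary}

The threshold on $\varepsilon$ comes from \cite[Theorem~6]{RGK24b}. We rederive it by comparing two
minimizers directly.

\section{Concluding Remarks}

All three limit laws reduce to Proposition~\ref{prop:linear}, which concerns linear transport only.
Without regularization, the proof of \eqref{eq:derivative} uses the finiteness of $\cX_1$ twice. One
use is to extract convergent subsequences of conjugate potentials, which the Arzel\`a-Ascoli theorem
does for any compact supports. The other is to show that two potentials differ by a function with
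finitely many values. Hence \eqref{eq:derivative} holds for all compactly supported $\mu$ whose
potentials have this property for every $c_\bA$, and in particular when they are unique. We do not
know whether it holds for all compactly supported marginals, which is the case left open in
\cite{RGK24}.

\begin{thebibliography}{RMPG26}

\bibitem[BF81]{BF81} P.~J. Bickel and D.~A. Freedman. Some asymptotic theory for the bootstrap.
\emph{Ann. Statist.}, 9:1196--1217, 1981.

\bibitem[B\"oh75]{Boh75} V.~B\"ohm. On the continuity of the optimal policy set for linear programs.
\emph{SIAM J. Appl. Math.}, 28:303--306, 1975.

\bibitem[BS00]{BS00} J.~F. Bonnans and A.~Shapiro. \emph{Perturbation Analysis of Optimization
Problems}. Springer, 2000.

\bibitem[Csi75]{Csi75} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and
minimization problems. \emph{Ann. Probab.}, 3:146--158, 1975.

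\bibitem[Dan67]{Dan67} J.~M. Danskin. \emph{The Theory of Max-Min and its Application to Weapons
Allocation Problems}. Springer, 1967.

\bibitem[GKRS24]{GKRS24} Z.~Goldfeld, K.~Kato, G.~Rioux, and R.~Sadhu. Statistical inference with
regularized optimal transport. \emph{Inf. Inference}, 13, 2024.

\bibitem[HMWM23]{HMWM23} S.~Hundrieser, G.~Mordant, C.~A. Weitkamp, and A.~Munk. Empirical optimal
transport under estimated costs: distributional limits and statistical applications.
arXiv:2301.01287, 2023.

\bibitem[Kla85]{Kla85} D.~Klatte. On the Lipschitz behavior of optimal solutions in parametric
problems of quadratic optimization and linear complementarity. \emph{Optimization}, 16:819--831,
1985.

\bibitem[KW25]{KW25} K.~Kato and B.~Wang. Convergence of empirical Gromov-Wasserstein distance.
arXiv:2508.03985, 2025.

\bibitem[M\'em11]{Mem11} F.~M\'emoli. Gromov-Wasserstein distances and the metric approach to object
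matching. \emph{Found. Comput. Math.}, 11:417--487, 2011.

\bibitem[MNW19]{MNW19} G.~Mena and J.~Niles-Weed. Statistical bounds for entropic optimal transport:
sample complexity and the central limit theorem. In \emph{Advances in Neural Information Processing
Systems}, 2019.

\bibitem[MS87]{MS87} O.~L. Mangasarian and T.-H. Shiau. Lipschitz continuity of solutions of linear
inequalities, programs and complementarity problems. \emph{SIAM J. Control Optim.}, 25:583--595,
1987.

\bibitem[Nut21]{Nut21} M.~Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes,
Columbia University, 2021.

\bibitem[RGK24a]{RGK24} G.~Rioux, Z.~Goldfeld, and K.~Kato. Limit laws for Gromov-Wasserstein
alignment with applications to testing graph isomorphisms. arXiv:2410.18006, 2024.

\bibitem[RGK24b]{RGK24b} G.~Rioux, Z.~Goldfeld, and K.~Kato. Entropic Gromov-Wasserstein distances:
stability and algorithms. \emph{J. Mach. Learn. Res.}, 25, 2024.

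\bibitem[RMPG26]{RMPG26} G.~Rioux, J.~Marks, R.~Passeggeri, and Z.~Goldfeld. Discrete
Gromov-Wasserstein duality: algorithms and isomorphism testing. arXiv:2609.03094, 2026.

\bibitem[Sha91]{Sha91} A.~Shapiro. Asymptotic analysis of stochastic programs. \emph{Ann. Oper.
Res.}, 30:169--186, 1991.

\bibitem[SHM22]{SHM22} T.~Staudt, S.~Hundrieser, and A.~Munk. On the uniqueness of Kantorovich
potentials. arXiv:2201.08316, 2022.

\bibitem[SM18]{SM18} M.~Sommerfeld and A.~Munk. Inference for empirical Wasserstein distances on
finite spaces. \emph{J. R. Stat. Soc. Ser. B}, 80:219--238, 2018.

\bibitem[Vil09]{Vil09} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem[vdVW96]{vdVW96} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical
Processes}. Springer, 1996.

\bibitem[ZGMS24]{ZGMS24} Z.~Zhang, Z.~Goldfeld, Y.~Mroueh, and B.~K. Sriperumbudur.
Gromov-Wasserstein distances: entropic regularization, duality and sample complexity. \emph{Ann.
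Statist.}, 52:1616--1645, 2024.

\end{thebibliography}

\appendix

\section{Proofs of Main Results}

Throughout, $\mu_t=\mu+th$ when a direction $h=\nu-\mu$ is given.

\subsection{Proof of Lemma~\ref{lem:variational}}\label{app:variational}
Let $\pi\in\Pi(\nu)$ and $\bA_\pi=\frac12\pi(xy^\T)$. Multiplying out the two squared norms gives
\[
\int\|x-x'\|^2\|y-y'\|^2d\pi\otimes\pi
=2\pi(\|x\|^2\|y\|^2)+2M_2(\nu_0)M_2(\nu_1)-\tfrac12\pi(b_\nu)+16\|\bA_\pi\|_\Fr^2 .
\]
The integral in \eqref{eq:GW} therefore equals
\[
\sS(\nu)+\pi\big(b_\nu-4\|x\|^2\|y\|^2\big)-32\|\bA_\pi\|_\Fr^2
=\sS(\nu)+32\|\bA\|_\Fr^2+\pi(c_\bA+b_\nu)-32\|\bA-\bA_\pi\|_\Fr^2
\]
for every $\bA$. The left side is continuous in $\pi$, so the infimum in \eqref{eq:GW} is attained.
The identity shows that the integral is the minimum over $\bA$ of
$\sS(\nu)+32\|\bA\|_\Fr^2+\pi(c_\bA+b_\nu)$, attained only at $\bA_\pi$. Add the entropy term and
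exchange the two minima to obtain \eqref{eq:variational} and $\bA=\bA_\pi$. The norm bound is the
Cauchy-Schwarz inequality. \qed

\subsection{Proof of Theorem~\ref{thm:stability}}\label{app:stability}
Since $\sV$ is translation invariant, we may apply Lemma~\ref{lem:variational} with any choice of
origins.

\emph{Lipschitz continuity.} Place the origins at the means of $\rho$, so that $b_\rho=0$, and let
$\bA$ attain the minimum in \eqref{eq:variational} for $\rho$. In the original coordinates, $c_\bA$
is a member of $\cQ_0$. Using the same $\bA$ for $\nu$,
\[
\sV(\nu)-\sV(\rho)\le\big[\sS(\nu)-\sS(\rho)\big]+\sup_{\pi\in\Pi(\nu)}\pi(b_\nu)
+\big[\OT_{c_\bA}(\nu)-\OT_{c_\bA}(\rho)\big].
\]
Now $\sS$ is a polynomial in the moments of order at most four, and
$\pi(b_\nu)\le C\sum_i\|m(\nu_i)-m(\rho_i)\|$. So the first two terms are at most
$C\|\nu-\rho\|_\cF$. The third is too, by Proposition~\ref{prop:linear}(a). Exchange $\nu$ and
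$\rho$ to conclude.

\emph{The derivative.} Place the origins at the means of $\mu$, and write $b=b_\nu$. Then
$b_{\mu_t}=tb$ and $\pi(b)=h(g_\pi)$. Also $\frac d{dt}\sS(\mu_t)|_{t=0}=h(f)$. Set
\begin{gather*}
W(t)=\sV(\mu_t)-\sS(\mu_t),\qquad \ell(\bA)=\sup_{\varphi\in\bar\cD_\bA}h(\varphi),\\
F(\bA,\pi)=32\|\bA\|_\Fr^2+\pi(c_\bA)+\varepsilon\KL(\pi\|\mu_0\otimes\mu_1),\qquad\pi\in\Pi(\mu).
\end{gather*}
The function $F$ is lower semicontinuous, its minimum is $W(0)$, and its minimizers are the pairs
with $\bA\in\cA$ and $\pi\in\bar\Pi^\star_\bA$. We must show that $W$ has right derivative
$\inf\{\pi(b)+\ell(\bA):(\bA,\pi)\in\argmin F\}$ at $0$.

If $t_n\downarrow0$ and $\bA_n\to\bA$, then Proposition~\ref{prop:linear}(b) with
$c_n=c_{\bA_n}+t_nb$ gives
\begin{equation}\label{eq:frozen}
32\|\bA_n\|_\Fr^2+\OT_{c_n}(\mu_{t_n})
=\min_{\pi\in\Pi(\mu)}\big\{F(\bA_n,\pi)+t_n\pi(b)\big\}+t_n\ell(\bA)+o(t_n).
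\end{equation}
By Lemma~\ref{lem:variational}, the left side is at least $W(t_n)$, with equality when $\bA_n$
attains the minimum in \eqref{eq:variational} for $\mu_{t_n}$.

For the upper bound, let $(\bA,\pi)$ minimize $F$ and take $\bA_n=\bA$. Then
\begin{equation}\label{eq:upper}
W(t_n)\le W(0)+t_n\big(\pi(b)+\ell(\bA)\big)+o(t_n).
\end{equation}

For the lower bound, choose $t_n\downarrow0$ along which $(W(t)-W(0))/t$ tends to its lower limit.
Let $\bA_n$ attain the minimum in \eqref{eq:variational} for $\mu_{t_n}$, and let $\pi_n$ attain the
minimum in \eqref{eq:frozen}. The $\bA_n$ are bounded and $\Pi(\mu)$ is compact, so we may assume
that $(\bA_n,\pi_n)\to(\bA,\pi)$. Then
\[
W(t_n)=F(\bA_n,\pi_n)+t_n\big(\pi(b)+\ell(\bA)\big)+o(t_n).
\]
By \eqref{eq:upper}, $\limsup_nF(\bA_n,\pi_n)\le W(0)$, so $(\bA,\pi)$ minimizes $F$. Since
$F(\bA_n,\pi_n)\ge W(0)$, the lower limit is at least $\pi(b)+\ell(\bA)$. \qed

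\subsection{Proof of Proposition~\ref{prop:linear} in the discrete and semi-discrete settings}
\label{app:OT}
We normalize conjugate potentials by $\max\varphi_1=0$. Then \eqref{eq:conjugate} gives
$|\varphi_0|\le\|c\|_\infty$ and $|\varphi_1|\le2\|c\|_\infty$, with the supremum taken over
$\cX_0\times\cX_1$.

Fix an optimal plan $\pi$ for $\OT_c(\mu)$. Every $\varphi\in\cD_c$ equals $c$ on $\supp(\pi)$,
because $c-\varphi$ is continuous, nonnegative, and has zero integral. By compactness, $\supp(\pi)$
projects onto both $\cX_0$ and $\cX_1$. It follows that every $\varphi\in\cD_c$ is conjugate. It
also follows that, for $\varphi,\psi\in\cD_c$,
\begin{equation}\label{eq:finite}
\psi_0(x)-\varphi_0(x)=\varphi_1(y)-\psi_1(y)\qquad\text{for all }(x,y)\in\supp(\pi).
\end{equation}
As $\cX_1$ is finite, \emph{the function $\psi-\varphi$ takes finitely many values on
$\cX_0\times\cX_1$}.

\begin{lemma}[Persistence of potentials]\label{lem:key}
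Suppose that $c_n\to c$ and that $\varphi^n\in\cD_{c_n}$ converges uniformly to $\varphi\in\cD_c$.
If $\psi\in\cD_c$ and $0<\theta<1$, then $\varphi^n+\theta(\psi-\varphi)\in\cD_{c_n}$ for all large
$n$.
\end{lemma}

\begin{proof}
Let $w=\psi-\varphi$. Since $\mu(w)=0$, we need only check that $\theta w\le c_n-\varphi^n$. This is
clear where $w\le0$. On the set where $w>0$, the function $w$ is bounded away from zero, as it takes
finitely many values. So, uniformly on that set and for large $n$,
\[
c_n-\varphi^n= c-\varphi+o(1)\ge w+o(1)\ge\theta w. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
Let $c\in\cQ_0$, and let $\varphi$ be a normalized conjugate potential for any pair in $\fP$. Its
two components are uniformly bounded, and in setting (S), $\varphi_0\in\cG$ by \eqref{eq:conjugate}.
Hence $|(\nu-\rho)(\varphi)|\le C\|\nu-\rho\|_\cF$. The bound on $\OT_c$ follows from
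\eqref{eq:subgradient}.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
It suffices to find, within any subsequence, a further one along which the claim holds. Let
$\varphi^n$ and $\tilde\varphi^n$ be normalized conjugate potentials for $\OT_{c_n}(\mu)$ and
$\OT_{c_n}(\mu_{t_n})$. Their second components are bounded vectors in $\RR^{\cX_1}$, and these
determine the first components through \eqref{eq:conjugate}. So we may assume that
$\varphi^n\to\varphi$ and $\tilde\varphi^n\to\tilde\varphi$ uniformly. Both limits lie in $\cD_c$,
since they are at most $c$ and
\[
\mu(\tilde\varphi)=\lim_n\mu_{t_n}(\tilde\varphi^n)\ge\lim_n\mu_{t_n}(\varphi^n)=\mu(\varphi)
=\lim_n\OT_{c_n}(\mu)=\OT_c(\mu).
\]
Fix $\psi\in\cD_c$ and $0<\theta<1$. By Lemma~\ref{lem:key} and two applications of
\eqref{eq:subgradient}, for large $n$,
\[
h(\varphi^n)+\theta h(\psi-\varphi)\le\frac{\OT_{c_n}(\mu_{t_n})-\OT_{c_n}(\mu)}{t_n}
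\le h(\tilde\varphi^n).
\]
Let $n\to\infty$ and then $\theta\uparrow1$. The lower limit of the quotient is at least $h(\psi)$
for every $\psi\in\cD_c$, and the upper limit is at most $h(\tilde\varphi)$, where
$\tilde\varphi\in\cD_c$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear} in the entropic setting}\label{app:EOT}
Here the potential is unique, and we need only its growth bounds. We normalize the potential for
$\OT_c(\nu)$ by $\nu_0(\varphi_0)=\nu_1(\varphi_1)=\OT_c(\nu)/2$, and put
$w(y)=\|y\|^4/(4\sigma^2)$.

\begin{lemma}[Bounds on entropic potentials]\label{lem:EOT}
For $c$ in a bounded subset of $\cQ$ and $\nu\in\fP$, the normalized potential satisfies
$\varphi_i\in C\cF_i$ and
\begin{equation}\label{eq:domination}
\big(\varphi_1(y)-c(x,y)\big)/\varepsilon\le C(1+\|x\|^4)+w(y),
\end{equation}
as well as the symmetric bound for $\varphi_0$. The constant $C$ does not depend on $c$ or $\nu$.
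\end{lemma}

\begin{proof}
We have $|c|\le C(1+\|x\|^2)(1+\|y\|^2)$. Thus $|\OT_c(\nu)|\le C$, using the product coupling for
the upper bound. Jensen's inequality in \eqref{eq:schrodinger} gives
\[
\varphi_1(y)\le\nu_0(c(\cdot,y))-\nu_0(\varphi_0)\le C(1+\|y\|^2),
\]
and likewise for $\varphi_0$. Young's inequality now gives \eqref{eq:domination}. As
$\nu_1(e^{2w})\le2$, inserting this into \eqref{eq:schrodinger} shows that
$|\varphi_0|\le C(1+\|x\|^4)$.

For the derivatives, let $Z=e^{-\varphi_0/\varepsilon}$ and let $\pi_x$ be the probability measure
$e^{(\varphi(x,\cdot)-c(x,\cdot))/\varepsilon}\nu_1$. By \eqref{eq:domination}, $\pi_x(e^w)\le e^L$
with $L=C(1+\|x\|^4)$. Since $w\le L+(w-L)_+$ and $(w-L)_+^p\le p!\,e^{w-L}$, we get
$\|w\|_{L^p(\pi_x)}\le L+p$ for integers $p\ge1$. Hence
$\pi_x((1+\|y\|^2)^p)\le C_p(1+\|x\|)^{2p}$. Every $x$-derivative of $c$ of positive order is
bounded by $C(1+\|x\|)(1+\|y\|^2)$. We may differentiate \eqref{eq:schrodinger} under the integral
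by \eqref{eq:domination}, and for $|\beta|\le k$ this gives
\[
|D^\beta Z(x)|/Z(x)\le C(1+\|x\|)^{|\beta|}\,\pi_x\big((1+\|y\|^2)^{|\beta|}\big)
\le C(1+\|x\|)^{3|\beta|}.
\]
For $\alpha\neq0$, $D^\alpha\log Z$ is a linear combination of products $\prod_jD^{\beta_j}Z/Z$ with
$\sum_j\beta_j=\alpha$. So $|D^\alpha\varphi_0|\le C(1+\|x\|)^{3|\alpha|}$ for $0<|\alpha|\le k$.
The argument for $\varphi_1$ is the same.
\end{proof}

Next, \eqref{eq:subgradient} remains true if $\nu,\rho\in\fP$ share a marginal. Say $\rho_1=\nu_1$,
and let $\varphi$ be the potential for $\OT_c(\nu)$. By \eqref{eq:schrodinger},
$\gamma=e^{(\varphi-c)/\varepsilon}\rho_0\otimes\rho_1$ is a probability measure. Thus, for every
$\pi\in\Pi(\rho)$,
\[
\pi(c)+\varepsilon\KL(\pi\|\rho_0\otimes\rho_1)=\rho(\varphi)+\varepsilon\KL(\pi\|\gamma)
\ge\rho(\varphi).
\]

\begin{proof}[Proof of \textup{(a)}]
Pass from $\nu$ to $\rho$ through $(\rho_0,\nu_1)$, and apply \eqref{eq:subgradient} and
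Lemma~\ref{lem:EOT} to each step. The bound on $(\nu-\rho)(\varphi)$ is immediate from
Lemma~\ref{lem:EOT}.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $\varphi$ be the potential for $\OT_c(\mu)$. Pass from $\mu$ to $\mu_{t_n}$ one marginal at a
time. By \eqref{eq:subgradient}, the increment of $\OT_{c_n}$ in the step that changes the $i$-th
marginal lies between two numbers $t_nh_i(\varphi_i^n)$, where $\varphi^n$ is the normalized
potential at either end of that step. It is therefore enough to show that
$h_i(\varphi^n_i)\to h_i(\varphi_i)$ for each such sequence.

By Lemma~\ref{lem:EOT} and the Arzel\`a-Ascoli theorem, any subsequence has a further one along
which $\varphi_0^n$ and $\varphi_1^n$ converge pointwise. The marginals involved are of the form
$(1-s_n)\mu_i+s_n\nu_i$ with $s_n\to0$. So \eqref{eq:domination} and dominated convergence allow us
to pass to the limit in \eqref{eq:schrodinger}. The limit solves these equations for $c$ and $\mu$,
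and so it is $\varphi$. Dominated convergence, with envelope $C(1+\|\cdot\|^4)$, gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}\label{app:limit}
View $\fC=\{s(\nu-\mu):s>0,\ \nu\in\fP\}$ as a subset of $\ell^\infty(\cF^\oplus)$. Since $\fP$ is
convex, any two members of $\fC$ can be written with the same $s$. By
Proposition~\ref{prop:linear}(a) and the bounds on moments, the maps
$h\mapsto h(f+g_\pi+\bar\varphi)$ in \eqref{eq:derivative} are then Lipschitz on $\fC$ with a common
constant. They extend by continuity to the closure of $\fC$, which contains $\chi$ almost surely by
the portmanteau theorem. This defines $\chi(f+g_\pi+\bar\varphi)$, and $\sL$ is Lipschitz on that
closure.

Suppose only that $\mu_n\in\fP$ with probability tending to one and that $H_n=\sqrt n(\mu_n-\mu)$ is
asymptotically tight. We claim that
\begin{equation}\label{eq:expansion}
\sqrt n\big(\sV(\mu_n)-\sV(\mu)\big)=\sL(H_n)+o_{\mathbb P}(1).
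\end{equation}
Let $R_n(h)=\sqrt n(\sV(\mu+h/\sqrt n)-\sV(\mu))-\sL(h)$. By Theorem~\ref{thm:stability}, $R_n$ is
Lipschitz on its domain uniformly in $n$. For each $h\in\fC$, $R_n(h)$ is defined for large $n$ and
tends to $0$. Given $\delta>0$, asymptotic tightness provides a finite subset of $\fC$ that comes
within $\delta$ of $H_n$ with inner probability at least $1-\delta$, for all large $n$. On this
event $|R_n(H_n)|\le C\delta+o(1)$, which proves \eqref{eq:expansion}. Under
Assumption~\ref{assn:weak}, the continuous mapping theorem gives
$\sL(H_n)\stackrel d\to\sL(\chi)$, and the limit law follows.

For empirical measures, independence of the samples reduces the weak convergence in
Assumption~\ref{assn:weak} to the $\mu_i$-Donsker property of $\cF_i$. On a finite set, this is the
multivariate central limit theorem. Otherwise we use three facts from \cite{vdVW96}.
\begin{itemize}
\item A bounded class that is Lipschitz, for the supremum norm, in a parameter ranging over a
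bounded Euclidean set is Donsker (Theorems 2.7.11 and 2.5.6). This covers $\cG$.
\item Let $\RR^d$ be partitioned into uniformly bounded convex sets $I_j$ with nonempty interior,
and let $k>d/2$. The functions whose $\mathcal C^k(I_j)$ norm is at most $K_j$ for every $j$ form a
$P$-Donsker class if $\sum_jK_jP(I_j)^{1/2}<\infty$ (Example 2.10.25). The same holds for the unit
ball of $\mathcal C^k(B)$ (Corollary 2.7.2). In (E), take unit cubes: $K_j$ grows polynomially and
$\mu_i(I_j)$ decays faster than any power.
\item Unions and pairwise sums of two uniformly bounded Donsker classes are Donsker (Example
2.10.7). This completes the case of $\cF_0$ in (S).
\end{itemize}
Finally, $\hat\mu_n\in\fP$ almost surely in (D) and (S). In (E), we have $\mu_i(e^{2w})\le2$ and so
$\mu_i(e^{w})\le\sqrt2$, where $w=\|\cdot\|^4/(4\sigma^2)$. By Chebyshev's inequality,
$\hat\mu_{i,n}(e^w)\le2$ with probability tending to one. This is the condition defining $\fP$ with
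$2\sigma^2$ in place of $\sigma^2$, a change that affects neither $\cF^\oplus$ nor $\sL$. \qed

\subsection{Proofs of the corollaries}\label{app:corollaries}
We may assume that $\mu$ is centered.

\begin{proof}[Proof of Corollary~\ref{cor:semidiscrete}]
Let $\varphi,\psi\in\bar\cD_\bA$. By \eqref{eq:finite}, the continuous function $\psi_0-\varphi_0$
takes finitely many values. If $\cX_0$ is connected, it is constant, and \eqref{eq:finite} gives
$\psi=\varphi$.

Under the second hypothesis, $c_\bA(\cdot,y)-c_\bA(\cdot,y')$ is a nonconstant polynomial whenever
$y\ne y'$ in $\cX_1$, so its level sets are $\mu_0$-null. Hence, for $\mu_0$-almost every $x$, only
one $y$ satisfies $\varphi(x,y)=c_\bA(x,y)$. Every optimal plan is concentrated on the graph of this
map, so there is only one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropic}]
Let $\bA,\bA'\in\cA$, and let $p,p'$ be the densities of the corresponding optimal plans. All
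integrals below are with respect to $\mu_0\otimes\mu_1$. Put $\bB=\bA'-\bA$ and $q(x,y)=x^\T\bB y$.
By Lemma~\ref{lem:variational}, $\int q(p'-p)=2\|\bB\|_\Fr^2$. The function $\varepsilon\log(p'/p)$
is $32q$ plus a direct sum, and the two plans have the same marginals. So
$\int(p'-p)\log(p'/p)=64\|\bB\|_\Fr^2/\varepsilon$. The Cauchy-Schwarz inequality and the elementary
bound $2(p'-p)^2/(p+p')\le(p'-p)\log(p'/p)$ give
\[
4\|\bB\|_\Fr^4\le\int q^2\,\frac{p+p'}2\cdot\int\frac{2(p'-p)^2}{p+p'}
\le\|\bB\|_\Fr^2\sqrt{M_4(\mu_0)M_4(\mu_1)}\cdot\frac{64\|\bB\|_\Fr^2}\varepsilon .
\]
If $\varepsilon>16\sqrt{M_4(\mu_0)M_4(\mu_1)}$, this forces $\bB=0$.

Now let $\cA$ be a singleton, so that $\sL(h)=h(u)$. Asymptotic normality follows from
\eqref{eq:expansion} and the central limit theorem. For the bootstrap, we work under the joint law
of the data and the resampling. The bootstrap empirical process of a Donsker class with finite
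envelope converges weakly given the data, in probability, and is asymptotically measurable
\cite[Theorem~3.6.1]{vdVW96}. Hence $\sqrt n(\hat\mu^B_n-\mu)$ is asymptotically tight. The
Chebyshev argument of Appendix~\ref{app:limit} applies to $\hat\mu_n^B$ as well. Subtracting
\eqref{eq:expansion} for $\hat\mu_n$ from \eqref{eq:expansion} for $\hat\mu^B_n$, we get
\[
\sqrt n\big(\sV(\hat\mu_n^B)-\sV(\hat\mu_n)\big)=\sqrt n(\hat\mu_n^B-\hat\mu_n)(u)+o_{\mathbb P}(1).
\]
By Markov's inequality, the $\mathbb P^B$-probability that the remainder exceeds any fixed
$\delta>0$ in absolute value tends to zero in probability. The main term is a sum of two
independently bootstrapped sample means of square-integrable functions. Its conditional law
therefore tends to $N(0,v^2)$ almost surely \cite[Theorem~2.1]{BF81}. Since $v^2>0$, P\'olya's
theorem makes the convergence of distribution functions uniform.
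\end{proof}

\end{document}
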